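\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{titlesec}
\titlelabel{\thetitle.\,\,}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repstructure}{Theorem \ref{structure}}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ssat}{\mathrm{ssat}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf On saturation numbers of almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation number $\sat(n,F)$ is the least size of a maximal $F$-free graph of order $n$. We determine its asymptotic behavior for almost every graph $F$. Let $d(F)$ be the minimum, over the edges of $F$, of the larger degree of the two endpoints. We prove that almost every graph $F$ on $k$ vertices satisfies
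$$n^{1/k}\leq \sat(n,F)-\big(d(F)-1\big)n\leq n^{O(1/\sqrt{\log k})}$$
for all large $n$. Thus Tuza's conjecture that $\sat(n,F)/n$ converges is true for almost all graphs, with an explicit limit, while its stronger form $\sat(n,F)=c_Fn+O(1)$ is false for almost all graphs.
\end{abstract}

\section{Introduction}

Saturation theory studies how sparse a graph can be when it is maximal with respect to avoiding a given subgraph. All graphs considered here are finite and simple. A graph $G$ is {\it $F$-semisaturated} if, for every two nonadjacent vertices $x$ and $y$, the graph $G+xy$ has a copy of $F$ containing the edge $xy$. If in addition $G$ contains no copy of $F$, then it is {\it $F$-saturated}. We write $\ssat(n,F)$ and $\sat(n,F)$ for the least number of edges of an $F$-semisaturated and of an $F$-saturated graph of order $n$, so that $\ssat(n,F)\leq\sat(n,F)$. The subject began with the work of Zykov \cite{zyk} and of Erd\H{o}s, Hajnal, and Moon \cite{ehm} on complete graphs, and it is surveyed in \cite{survey}.

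K\'aszonyi and Tuza \cite{kt} showed that $\sat(n,F)=O(n)$ for every graph $F$ with an edge. The basic problem is therefore to find the coefficient of $n$. In the Tur\'an problem, the leading coefficient is given by the chromatic number. No comparable formula is available for saturation, and even the existence of the coefficient was posed as a conjecture.

\begin{conjecture}[\cite{tuz86, tuz88}]\label{limit}
The sequence $\sat(n,F)/n$ converges for every graph $F$.
\end{conjecture}

\noindent The following stronger form is stated in \cite[Conjecture 1.4]{mpt}, where it is attributed to Tuza.

\begin{conjecture}\label{bounded}
Every graph $F$ admits a constant $c_F$ with $\sat(n,F)=c_Fn+O(1)$.
\end{conjecture}

Conjecture \ref{bounded} has been confirmed for several highly structured families. Cameron and Puleo \cite{cp} proved it for threshold graphs and for disjoint unions of cliques, and Buchanan and Rombach \cite{br} proved it for double stars. Mohammadian, Poursoltani, and Tayfeh-Rezaie \cite{mpt} proved it for complete multipartite graphs and for even cycles of length at least $28$, sharpening results of Bohman, Fonoberova, and Pikhurko \cite{bfp} and of F\"uredi and Kim \cite{fk}. Calbet and Freschi \cite{cf}, repairing an argument of Truszczy\'nski and Tuza \cite{tt}, proved it whenever $\liminf\sat(n,F)/n<1$. On the other hand, the analogue of Conjecture \ref{limit} fails for some finite families of forbidden graphs \cite{pik, cl, cf}.

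None of these results says what happens for a typical graph $F$. For a graph $F$ with at least one edge, set
$$d(F)=\min_{xy\in E(F)}\max\big\{\deg_F(x),\deg_F(y)\big\}.$$
In an $F$-semisaturated graph, the vertices of degree less than $d(F)-1$ form a clique. Hence
\begin{equation}\label{trivial}
\ssat(n,F)\geq \frac{d(F)-1}{2}\,n-O(1).
\end{equation}
This bound was strengthened in \cite{cp} and \cite{br}. In particular, Cameron and Puleo proved that
\begin{equation}\label{cpbound}
\sat(n,F)\geq \frac n2\min_{xy\in E(F)}\Big(\max\big\{\deg_F(x),\deg_F(y)\big\}+\big|N_F(x)\cap N_F(y)\big|-1\Big)-O(1).
\end{equation}
For almost every graph $F$ on $k$ vertices, the coefficient of $n$ in \eqref{cpbound} is $(3/8+o(1))k$, whereas the coefficient in the upper bound of K\'aszonyi and Tuza is $(1-o(1))k$.

We show that the true coefficient is almost always exactly twice the one in \eqref{trivial}. Let $\mathbb{G}(k,p)$ be the random graph on $k$ labeled vertices in which the edges appear independently with probability $p$. An event holds {\it with high probability} if its probability tends to $1$ as $k\to\infty$, and the phrase {\it almost all graphs} refers to the case $p=1/2$. Our main result is the following theorem, whose proof is completed in Section \ref{secupper}.

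\begin{theorem}\label{main}
For each fixed $p\in(0,1)$, there is a constant $c$ such that, with high probability, $F=\mathbb{G}(k,p)$ satisfies
$$\big(d(F)-1\big)n+n^{1/k}\leq\ssat(n,F)\leq\sat(n,F)\leq\big(d(F)-1\big)n+n^{c/\sqrt{\log k}}$$
for all sufficiently large $n$.
\end{theorem}

\noindent Here $F$ is chosen first and is then kept fixed while $n$ grows. This differs from the problem of Kor\'andi and Sudakov \cite{ks}, in which the host graph is random. We shall see that $d(F)=pk-(1+o(1))\sqrt{2p(1-p)k\log k}$ with high probability. Theorem \ref{main} decides both conjectures for almost all graphs, in opposite directions.

\begin{corollary}\label{cor}
Almost all graphs $F$ satisfy Conjecture \ref{limit}, with
$$\lim_{n\to\infty}\frac{\sat(n,F)}{n}=d(F)-1,$$
and almost all graphs $F$ are counterexamples to Conjecture \ref{bounded}.
\end{corollary}

The lower bound comes from a description of all nearly optimal graphs, which we establish in Section \ref{seclower}.

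\begin{theorem}\label{structure}
For each fixed $p\in(0,1)$, with high probability, $F=\mathbb{G}(k,p)$ has the following property for some constant $c'$ depending only on $k$. Every $F$-semisaturated graph with $n$ vertices and $(d(F)-1)n+m$ edges has an independent set of at least $n-2m-c'$ vertices which all have degree $d(F)-1$ and have pairwise distinct neighborhoods.
\end{theorem}

\noindent The neighborhoods of these vertices cannot all be distinct inside a set of bounded size, and this is why Conjecture \ref{bounded} fails.

Several of our tools have appeared in related problems. Finding a bounded set in which most vertices have many neighbors, and counting the edges to it with full weight, is the scheme used for complete multipartite graphs in \cite{mpt}; see also Day \cite{day}. Calbet \cite{cal} applied set-pair inequalities to saturated graphs of given minimum degree. Attaching a large independent set to a small core through an intersecting family of neighborhoods is a method used for cliques by F\"uredi and Seress \cite{fs} and by Alon, Erd\H{o}s, Holzman, and Krivelevich \cite{aehk}. Our family of neighborhoods is a Reed--Solomon code \cite{rs}. The main difficulty in the upper bound is to design a core which contains no copy of $F$ and yet saturates every nonedge at the attached vertices.

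\section{Preliminaries}\label{secprelim}

We begin with notation. Let $G$ be a graph, $x\in V(G)$, and $S\subseteq V(G)$. The neighborhood and the degree of $x$ are $N_G(x)$ and $\deg_G(x)$, and the minimum degree is $\delta(G)$. We put $N_G(x,S)=N_G(x)\cap S$ and $\deg_G(x,S)=|N_G(x,S)|$, and we let $e_G(S)$ be the number of edges with both endpoints in $S$. An {\it embedding} of $F$ in $G$ is an injective map $V(F)\to V(G)$ which takes edges to edges. Logarithms are natural.

We need two standard estimates for the binomial distribution. They are the Chernoff bound and the de Moivre--Laplace theorem in the range of moderate deviations.

\begin{theorem}[{\cite[Chapter 2]{jlr}, \cite[Chapter VII]{fel}}]\label{binomial}
Let $\xi$ be a binomial random variable with parameters $m$ and $p$.
\begin{itemize}[noitemsep, topsep=2pt]
\item[{\rm (i)}] $\Prob(\xi\leq pm/2)\leq e^{-pm/8}$.
\item[{\rm (ii)}] Let $p\in(0,1)$ be fixed and $\sigma=\sqrt{p(1-p)m}$. If $m\to\infty$, $x\to\infty$, and $x=o(m^{1/6})$, then
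$$\Prob(\xi\leq pm-x\sigma)\sim\frac{e^{-x^2/2}}{x\sqrt{2\pi}}\qquad\text{and}\qquad\Prob\big(\xi=\lfloor pm-x\sigma\rfloor\big)\sim\frac{e^{-x^2/2}}{\sigma\sqrt{2\pi}}.$$
\end{itemize}
\end{theorem}

Let $(A_x)_{x\in I}$ be a finite family of sets, in which repetitions are allowed. A {\it $q$-sunflower} with {\it kernel} $K$ consists of $q$ distinct indices $x_1,\ldots,x_q$ such that $A_{x_i}\cap A_{x_j}=K$ whenever $i\neq j$. The sets $A_{x_i}\setminus K$ are its {\it petals}. The next lemma follows from the classical induction of Erd\H{o}s and Rado \cite{er}.

\begin{lemma}\label{sunflower}
For all integers $a\geq0$ and $q\geq2$, there is a number $c(a,q)$ with the following property. If $(A_x)_{x\in I}$ is a finite family of sets of size at most $a$, then there are $I_0\subseteq I$ and $B_0\subseteq\bigcup_{x\in I}A_x$ such that $|I_0|+|B_0|\leq c(a,q)$ and, for every $x\in I\setminus I_0$, the set $A_x\cap B_0$ contains the kernel of a $q$-sunflower of the family.
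\end{lemma}

\begin{proof}
We use induction on $a$. Let $I'\subseteq I$ be a maximal set of indices whose sets are pairwise disjoint. If $|I'|\geq q$, then $\varnothing$ is the kernel of a $q$-sunflower, and we take $I_0=B_0=\varnothing$. So let $|I'|<q$. If $a=0$, then $I'=I$, and we take $I_0=I$ and $B_0=\varnothing$.

Let $a\geq1$ and $U=\bigcup_{x\in I'}A_x$. Then $|U|\leq aq$, and $A_x$ meets $U$ for every $x\notin I'$. For each $u\in U$, the induction hypothesis applied to the sets $A_x\setminus\{u\}$ with $u\in A_x$ gives sets $I_u$ and $B_u$. Put $I_0=I'\cup\bigcup_uI_u$ and $B_0=U\cup\bigcup_uB_u$. Given $x\notin I_0$, choose $u\in A_x\cap U$. Then $A_x\cap B_u$ contains the kernel $K$ of a $q$-sunflower of the family belonging to $u$, and $K\cup\{u\}\subseteq A_x\cap B_0$ is the kernel of a $q$-sunflower of the original family. Thus we may take $c(a,q)=q+aq(1+c(a-1,q))$.
\end{proof}

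The last tool is a special case of an inequality of Tuza. We include the short proof.

\begin{lemma}[\cite{tuz87}]\label{setpairs}
For each $x$ in a finite set $I$, let $A_x$ and $B_x$ be disjoint sets with $|A_x|+|B_x|\leq m$. If $A_x\cap B_y\neq\varnothing$ or $A_y\cap B_x\neq\varnothing$ for all distinct $x,y\in I$, then $|I|\leq2^m$.
\end{lemma}

\begin{proof}
Let $T$ be a uniformly random subset of the union of all these sets. The events that $A_x\subseteq T$ and $B_x\cap T=\varnothing$ are pairwise disjoint, and each has probability at least $2^{-m}$.
\end{proof}

\section{Typical graphs}\label{sectypical}

In this section, we isolate the three properties of $\mathbb{G}(k,p)$ on which our proofs rest. For the rest of the paper, $p\in(0,1)$ is fixed and $k$ is sufficiently large in terms of $p$. Set
$$\eta=\min\{p,1-p\},\qquad r=\left\lfloor\frac1{10}\sqrt{\frac{\log k}{\log(1/\eta)}}\right\rfloor-1,\qquad s=\big\lceil k^{0.02}\big\rceil.$$
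Then $4\leq r\leq\sqrt{\log k}$ and
\begin{equation}\label{eta}
\eta^{(r+1)^2}\geq k^{-0.01}.
\end{equation}
We call a graph $F$ on $k$ vertices {\it typical} if it has an edge and the following hold, where $d=d(F)$.
\begin{itemize}[topsep=3pt]
\item[(T1)] We have $\delta(F)\geq d-\sqrt k$, at most $k^{0.1}$ vertices have degree at most $d+3\sqrt k$, and exactly one vertex has degree in the interval $[d-k^{0.3},d+k^{0.3}]$.
\item[(T2)] For all disjoint $X,Y\subseteq V(F)$ with $|X|+|Y|\leq r+2$, at least $k^{0.95}$ vertices outside $X\cup Y$ are adjacent to every vertex of $X$ and to no vertex of $Y$.
\item[(T3)] Let $X_1,\ldots,X_s,Y_1,\ldots,Y_s\subseteq V(F)$ be pairwise disjoint sets of size at most $r+1$, and let $x_i\in X_i$ and $y_i\in Y_i$ for all $i$. Then there are $i,j$ such that no edge joins $X_i$ to $Y_j$. There are also $i,j$ such that $x_iy_j$ is an edge and is the only edge joining $X_i$ to $Y_j$.
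\end{itemize}

Gaps between the extreme degrees of a random graph are well understood; see \cite[Chapter 3]{bol}. We give a direct proof of the form that we need.

\begin{lemma}\label{degrees}
With high probability, $F=\mathbb{G}(k,p)$ satisfies {\rm (T1)} and
$$d(F)=pk-(1+o(1))\sqrt{2p(1-p)k\log k}.$$
\end{lemma}

\begin{proof}
Let $\xi$ be binomial with parameters $k-1$ and $p$, and let $\sigma=\sqrt{p(1-p)(k-1)}$. Define $x_0>0$ by $ke^{-x_0^2/2}/(x_0\sqrt{2\pi})=\log^2k$, so that $x_0\sim\sqrt{2\log k}$, and put $\theta=p(k-1)-x_0\sigma$. By Theorem \ref{binomial}(ii), we have $k\,\Prob(\xi\leq\theta)\sim\log^2k$ and, for each fixed real $y$,
$$k\,\Prob\big(\xi\leq\theta+y\sqrt k\big)=\log^2k\cdot\exp\left(\frac{x_0y\sqrt k}{\sigma}+O(1)\right).$$
The right side is $o(1)$ for $y=-1$ and $k^{o(1)}$ for $y=3$. By Markov's inequality, with high probability,
\begin{equation}\label{markov}
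\delta(F)>\theta-\sqrt k\quad\text{and at most $k^{0.1}$ vertices have degree at most $\theta+3\sqrt k$.}
\end{equation}
Since $\Prob(\xi=i)$ increases up to the mode, Theorem \ref{binomial}(ii) also gives $\Prob(\xi=i)\leq k^{-3/2+o(1)}$ for all $i\leq\theta+3\sqrt k$.

The degrees of two given vertices have the form $\zeta+\xi'$ and $\zeta+\xi''$, where $\zeta$ indicates the edge between them, $\xi'$ and $\xi''$ are binomial with parameters $k-2$ and $p$, and the three variables are independent. Note that $\Prob(\xi'=i)\leq\Prob(\xi=i)/(1-p)$. Hence the probability that both degrees are at most $\theta+\sqrt k$ and differ by at most $k^{0.3}$ is at most
$$k^{-1+o(1)}\cdot\big(2k^{0.3}+1\big)\cdot k^{-3/2+o(1)}=o(k^{-2}).$$
So, with high probability, no pair of vertices has this property.

Let $N$ count the vertices of degree at most $\theta$. Conditioning on $\zeta$ shows that the covariance of the indicators of two vertices is $p(1-p)\Prob(\xi'=\lfloor\theta\rfloor)^2\leq k^{-3+o(1)}$. Thus the variance of $N$ is at most $\mathbb{E}N+1$, where $\mathbb{E}N\sim\log^2k$. By Chebyshev's inequality, with high probability, $N\geq\ell$, where $\ell=\lceil\frac12\log^2k\rceil$. The expected number of independent sets of size $\ell$ is at most $k^\ell(1-p)^{\ell(\ell-1)/2}=o(1)$. Therefore, with high probability, two vertices of degree at most $\theta$ are adjacent, which means that $d(F)\leq\theta$.

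When all these events occur, $\theta-\sqrt k<\delta(F)\leq d(F)\leq\theta$. This gives the estimate for $d(F)$ and, with \eqref{markov}, the first two parts of (T1). Some vertex has degree exactly $d(F)$, and the second paragraph shows that no other degree is within $k^{0.3}$ of it.
\end{proof}

\begin{lemma}\label{typical}
With high probability, $\mathbb{G}(k,p)$ is typical.
\end{lemma}

\begin{proof}
It remains to check (T2) and (T3). For given $X$ and $Y$, the number of vertices counted in (T2) is binomial, and its mean is at least $(k-r-2)\eta^{r+2}\geq2k^{0.95}$ by \eqref{eta}. There are at most $(2k+1)^{r+2}$ choices of $X$ and $Y$. By Theorem \ref{binomial}(i), (T2) fails with probability at most $(2k+1)^{r+2}\exp(-k^{0.95}/4)=o(1)$.

In (T3), the sets and their distinguished vertices can be chosen in at most $k^{2s(r+1)}$ ways. Fix a choice and one of the two required patterns. The $s^2$ pairs $(X_i,Y_j)$ display this pattern independently, each with probability at least $k^{-0.01}$ by \eqref{eta}. So (T3) fails with probability at most $2k^{2s(r+1)}\exp(-s^2k^{-0.01})=o(1)$.
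\end{proof}

From now on, $F$ is a fixed typical graph and $d=d(F)$. Let $v$ be the unique vertex of degree $d$, and set
$$L=\big\{z\in V(F)\,\big|\,\deg_F(z)<d\big\},\qquad J=\big\{z\in V(F)\,\big|\,\deg_F(z)\leq d+3\sqrt k\big\}.$$
Thus $L\cup\{v\}\subseteq J$ and $|J|\leq k^{0.1}$. By the definition of $d$, the set $L$ is independent and $v$ has a neighbor in $L$. Applying (T3) to singletons gives one more property.
\begin{itemize}[topsep=3pt]
\item[(T4)] Any two disjoint subsets of $V(F)$ of size at least $s$ are joined by an edge. In particular, every independent set of $F$ has fewer than $2s$ vertices.
\end{itemize}

\section{The lower bound}\label{seclower}

This section is devoted to Theorem \ref{structure}. Throughout it, $G$ is an $F$-semisaturated graph of order $n$, and the constants implied by $O(1)$ depend only on $k$. We first find a set of vertices which spans at least $d$ edges per vertex, up to a bounded error. We then show that all but boundedly many of the other vertices account for at least $d-1$ edges each.

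\subsection{Heavy vertices}

For every nonedge $e$ of $G$, fix an embedding $\varphi_e$ of $F$ in $G+e$ which maps an edge of $F$ onto $e$. We say that the vertex $\varphi_e(z)$ {\it plays} $z$ in $\varphi_e$. Define
$$Z=\bigcup_e\varphi_e\big(V(F)\setminus J\big).$$
Suppose that $x$ plays $z$ in $\varphi_e$. The neighbors of $z$ outside $J$ are mapped into $Z$, and at most one of their images is joined to $x$ by $e$. Therefore
\begin{equation}\label{roles}
\big|\varphi_e^{-1}\big(N_G(x,Z)\big)\big|\geq\deg_F(z)-k^{0.1}-1.
\end{equation}
In particular,
\begin{equation}\label{degZ}
\deg_G(x,Z)\geq d+2\sqrt k\qquad\text{for every }x\in Z.
\end{equation}
By itself, \eqref{degZ} gives only about $d|Z|/2$ edges in $Z$. The next lemma doubles this estimate.

\begin{lemma}\label{denseZ}
$e_G(Z)\geq d|Z|-O(1)$.
\end{lemma}

\begin{proof}
Choose $S\subseteq Z$ so that $e_G(S)-d|S|$ is as large as possible, and let $Y=Z\setminus S$. Comparing $S$ with $\varnothing$ and with $S\cup Y'$, we get
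\begin{equation}\label{sparse}
e_G(S)\geq d|S|\qquad\text{and}\qquad e_G(Y')\leq d|Y'|\quad\text{for every }Y'\subseteq Y.
\end{equation}
For $0\leq i\leq2d$, let $Y_i$ consist of the vertices $x\in Y$ with $\deg_G(x,Z)\leq2d$ and $\deg_G(x,S)=i$. Apply Lemma \ref{sunflower}, with $a=2d$ and $q=6d^2+2$, to each of the families $(N_G(x,Y))_{x\in Y_i}$. Let $B\subseteq Y$ be the union of all the resulting sets $I_0$ and $B_0$. Then $|B|=O(1)$.

We claim that
\begin{equation}\label{claim}
\deg_G(x,S\cup B)\geq d-2\sqrt k\qquad\text{for every }i\text{ and every }x\in Y_i\setminus B.
\end{equation}
Fix such $i$ and $x$. There is a $q$-sunflower $x_1,\ldots,x_q\in Y_i$ whose kernel $K$ lies in $N_G(x,B)$. Let $P_1,\ldots,P_q\subseteq Y$ be its petals. By \eqref{sparse}, the set $\{x_1,\ldots,x_q\}$ spans at most $dq$ edges and the union of the petals spans at most $2d^2q$ edges. Since $\binom q2>(2d^2+d)q$, there are $j\neq l$ such that $e=x_jx_l$ is a nonedge and no edge of $G$ joins $P_j$ to $P_l$.

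Neither endpoint of $e$ lies in $P_j\cup P_l$. So no edge of $F$ joins the disjoint sets $\varphi_e^{-1}(P_j)$ and $\varphi_e^{-1}(P_l)$. By (T4) and symmetry, we may assume that $|\varphi_e^{-1}(P_j)|<s$. The vertex $x_j$ plays some vertex of $F$ in $\varphi_e$, and $N_G(x_j,Z)=N_G(x_j,S)\cup K\cup P_j$. Thus \eqref{roles} and (T1) give
$$i+|K|+s\geq\delta(F)-k^{0.1}-1\geq d-\sqrt k-k^{0.1}-1.$$
As $\deg_G(x,S\cup B)\geq i+|K|$, this proves \eqref{claim}.

Every $x\in Y\setminus B$ now satisfies $\deg_G(x,Z)+\deg_G(x,S\cup B)\geq2d$. This is clear if $\deg_G(x,Z)>2d$, and otherwise it follows from \eqref{degZ} and \eqref{claim}. Consequently,
\begin{align*}
e_G(Z)&\geq e_G(S)+\sum_{x\in Y\setminus B}\left(\deg_G(x,S\cup B)+\frac{\deg_G(x,Y\setminus B)}2\right)\\
&=e_G(S)+\sum_{x\in Y\setminus B}\frac{\deg_G(x,Z)+\deg_G(x,S\cup B)}2\\
&\geq d|S|+d|Y\setminus B|=d|Z|-d|B|.\qedhere
\end{align*}
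\end{proof}

Call a vertex {\it heavy} if it belongs to $Z$ or has at least $d$ neighbors in $Z$. Let $W$ be the set of heavy vertices and let $X=V(G)\setminus W$.

\begin{lemma}\label{heavy}
The following statements hold.
\begin{itemize}[noitemsep, topsep=2pt]
\item[{\rm (i)}] $e_G(W)\geq d|W|-O(1)$.
\item[{\rm (ii)}] In every $\varphi_e$, a vertex of $X$ can play only a vertex of $L\cup\{v\}$.
\item[{\rm (iii)}] If $x,y\in X$ are distinct and nonadjacent, then one of them plays $v$ in $\varphi_{xy}$ and the other plays a neighbor of $v$ in $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{denseZ}, since $e_G(W)\geq e_G(Z)+d|W\setminus Z|$. By (T1), every vertex of $F$ outside $L\cup\{v\}$ has degree greater than $d+k^{0.3}$. By \eqref{roles}, any vertex playing it has at least $d$ neighbors in $Z$, which proves (ii). Part (iii) follows from (ii), because $x$ and $y$ play adjacent vertices and $L$ is independent.
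\end{proof}

\subsection{Proof of Theorem \ref{structure}}

Give each $x\in X$ the weight
$$\omega(x)=\deg_G(x,W)+\frac{\deg_G(x,X)}2,$$
so that $|E(G)|=e_G(W)+\sum_{x\in X}\omega(x)$. Since the weights are multiples of $1/2$, the following sets partition $X$:
\begin{align*}
X_+&=\big\{x\in X\,\big|\,\omega(x)\geq d-\tfrac12\big\},\\
X_0&=\big\{x\in X\,\big|\,\deg_G(x,W)=d-1\text{ and }\deg_G(x,X)=0\big\},\\
X_-&=\big\{x\in X\,\big|\,\omega(x)\leq d-1\text{ and }\deg_G(x,W)\leq d-2\big\}.
\end{align*}

\begin{lemma}\label{Xminus}
$|X_-|=O(1)$.
\end{lemma}

\begin{proof}
Every vertex of $X_-$ has degree at most $2d-2$. So $X_-$ contains an independent set $I$ with $|I|\geq|X_-|/(2d)$. For $x\in I$, define
$$A_x=N_G(x,Z)\qquad\text{and}\qquad B_x=\bigg(\bigcup_{x'\in N_G(x,X)}N_G(x',Z)\bigg)\setminus A_x.$$
These sets are disjoint. We have $|A_x|\leq d-2$ and $|B_x|\leq2d^2$, since each vertex of $X$ has fewer than $d$ neighbors in $Z$.

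Let $x,y\in I$ be distinct and write $\varphi=\varphi_{xy}$. By Lemma \ref{heavy}(iii) and symmetry, we may assume that $x$ plays $v$ and $y$ plays some $w\in L$. The $d-1$ vertices of $N_F(v)\setminus\{w\}$ are played by neighbors of $x$ in $G$, and $x$ has at most $d-2$ heavy neighbors. Hence some $w'\in N_F(v)\setminus\{w\}$ is played by a vertex $x'\in N_G(x,X)$.

Let $U$ be the set of vertices outside $J\cup\{w'\}$ which are adjacent to $w$ and $w'$ but not to $v$. By (T2), $|U|\geq k^{0.95}-k^{0.1}$, and by the definition of $Z$,
$$\varphi(U)\subseteq N_G(y,Z)\cap N_G(x',Z).$$
The set $A_x$ contains $\varphi(N_F(v)\setminus J)$, which has at least $d-k^{0.1}$ elements and is disjoint from $\varphi(U)$. As $|A_x|\leq d-2$, fewer than $k^{0.1}$ elements of $\varphi(U)$ lie in $A_x$. Any other element of $\varphi(U)$ belongs to $A_y\cap B_x$.

Lemma \ref{setpairs} therefore applies and gives $|I|\leq2^{3d^2}$.
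\end{proof}

\begin{lemma}\label{twins}
Distinct vertices of $X_0$ have distinct neighborhoods.
\end{lemma}

\begin{proof}
Let $x,y\in X_0$ be distinct. They are nonadjacent, so we may assume that $x$ plays $v$ and $y$ plays some $w\in L$ in $\varphi=\varphi_{xy}$. Since $\deg_G(x)=d-1$, we have $N_G(x)=\varphi(N_F(v)\setminus\{w\})$. By (T2), some vertex $z\neq v$ is adjacent to $w$ and not to $v$. Then $\varphi(z)\in N_G(y)\setminus N_G(x)$.
\end{proof}

We can now prove the structural theorem, which we restate.

\begin{repstructure}
For each fixed $p\in(0,1)$, with high probability, $F=\mathbb{G}(k,p)$ has the following property for some constant $c'$ depending only on $k$. Every $F$-semisaturated graph with $n$ vertices and $(d(F)-1)n+m$ edges has an independent set of at least $n-2m-c'$ vertices which all have degree $d(F)-1$ and have pairwise distinct neighborhoods.
\end{repstructure}

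\begin{proof}
By Lemma \ref{typical}, it suffices to treat a typical graph $F$. Let $G$ be as above, with $(d-1)n+m$ edges. Lemmas \ref{heavy}(i) and \ref{Xminus} give
\begin{align*}
(d-1)n+m&\geq d|W|+\left(d-\tfrac12\right)|X_+|+(d-1)|X_0|-O(1)\\
&\geq(d-1)n+|W|+\tfrac12|X_+|-O(1).
\end{align*}
Hence $n-|X_0|=|W|+|X_+|+|X_-|\leq2m+O(1)$. The set $X_0$ is independent, its vertices have degree $d-1$, and their neighborhoods are distinct by Lemma \ref{twins}.
\end{proof}

\section{The upper bound}\label{secupper}

In this section, we construct $F$-saturated graphs in which almost all vertices have degree $d-1$. These vertices are attached to a core $H$ of order $O(n^{1/(r-1)})$. Their degree is too small for them to be the image of a vertex outside $L$. So the whole graph is $F$-free provided that $H$ avoids one subgraph of $F-L$. This subgraph will consist of $v$ and a small set $Q$ of its neighbors.

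\subsection{The construction}

Fix a neighbor $u\in L$ of $v$. Partition $V(F)\setminus\{u,v\}$ into four sets $A$, $B$, $C$, and $R$, consisting of the vertices adjacent to $u$ only, to $v$ only, to both, and to neither of them, respectively. Put $a=|A|$ and $t=r-2$. By (T2), $a\geq1$, and by (T1),
\begin{equation}\label{gap}
|B|+|C|=d-1\qquad\text{and}\qquad|B|-a=d-\deg_F(u)>k^{0.3}.
\end{equation}

\begin{lemma}\label{anchors}
There is a set $Q\subseteq B\setminus L$ with $|Q|\leq2k^{0.2}$ such that, for every $T\subseteq V(F)\setminus\{v\}$ with $|T|\leq r$, at least $k^{0.1}$ vertices of $Q$ have no neighbor in $T$.
\end{lemma}

\begin{proof}
Put each vertex of $B\setminus L$ into $Q$ independently with probability $k^{-0.8}$. By Markov's inequality, $|Q|\leq2k^{0.2}$ with probability at least $1/2$. Fix $T$. Applying (T2) to $\{v\}$ and $T\cup\{u\}$, we find at least $k^{0.95}-k^{0.1}$ vertices of $B\setminus L$ with no neighbor in $T$. The expected number of them in $Q$ is at least $2k^{0.1}$. By Theorem \ref{binomial}(i), the condition fails for some $T$ with probability at most $(k+1)^r\exp(-k^{0.1}/4)<1/2$.
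\end{proof}

Fix such a set $Q$. Write $A=\{\alpha_1,\ldots,\alpha_a\}$ and, for $1\leq i\leq a+t$, let
$$A_i=\big\{\alpha_j\,\big|\,1\leq j\leq a\text{ and }i-t\leq j\leq i\big\}.$$
Each $A_i$ is nonempty and has at most $t+1=r-1$ elements.

\begin{lemma}\label{windows}
There are distinct vertices $\beta_1,\ldots,\beta_{a+t}\in B\setminus Q$ such that $\beta_i$ has no neighbor in $A_i$ for each $i$.
\end{lemma}

\begin{proof}
We verify Hall's condition. For a nonempty set $I\subseteq\{1,\ldots,a+t\}$, let $\Gamma(I)$ be the set of vertices of $B\setminus Q$ which, for at least one $i\in I$, have no neighbor in $A_i$. Applying (T2) to $\{v\}$ and $A_i\cup\{u\}$ gives $|\Gamma(I)|\geq k^{0.95}-2k^{0.2}\geq k^{0.9}$. So we may assume that $|I|>k^{0.9}$.

Then $I$ contains $s$ indices which are congruent modulo $t+1$, and the corresponding sets $A_i$ are pairwise disjoint. By the first part of (T3), fewer than $s$ vertices of $B$ have a neighbor in each of these sets. In view of \eqref{gap},
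\begin{equation*}
|\Gamma(I)|\geq|B|-|Q|-s\geq a+k^{0.3}-2k^{0.2}-s\geq a+t\geq|I|.\qedhere
\end{equation*}
\end{proof}

Fix these vertices and put $K=(B\cup C)\setminus(Q\cup\{\beta_1,\ldots,\beta_{a+t}\})$. Note that $C\subseteq K$. Let $q>k$ be a prime. Since $a+t\leq|B|<q$, we may regard $1,\ldots,a+t$ as distinct elements of the field $\mathbb{F}_q$.

We now define the core $H$. Its vertex set is the disjoint union of five {\it zones}:
\begin{gather*}
V_0=\{z^0\,|\,z\in Q\},\qquad V_1=\{z^1\,|\,z\in K\},\qquad V_2=\{z^2\,|\,z\in A\cup R\},\\
V_3=\{z^3\,|\,z\in A\cup R\},\qquad V_4=\{1,\ldots,a+t\}\times\mathbb{F}_q.
\end{gather*}
Here $z^j$ is a copy of the vertex $z$. The zones are divided into {\it cells}. Each vertex of $V_0\cup\cdots\cup V_3$ forms a cell on its own, and the cells of $V_4$ are the sets $\{i\}\times\mathbb{F}_q$. Every vertex $h$ of $H$ carries a {\it label} $\Lambda(h)\subseteq V(F)$, given by
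$$\Lambda(z^j)=\{z\}\qquad\text{and}\qquad\Lambda\big((i,y)\big)=A_i\cup\{\beta_i\}.$$
Vertices in the same cell are nonadjacent. Vertices $h$ and $h'$ in different cells are adjacent if and only if at least one of the following holds.
\begin{itemize}[noitemsep, topsep=3pt]
\item[(E1)] Some vertex of $\Lambda(h)$ is adjacent in $F$ to some vertex of $\Lambda(h')$.
\item[(E2)] The vertices $h$ and $h'$ lie in two different zones among $V_1,V_2,V_3,V_4$.
\end{itemize}
Three features of the labels will be used. Every label has at most $r$ elements and does not contain $v$. A vertex $z\in Q$ occurs only in the label of $z^0$. Finally, within any one zone, each vertex of $F$ occurs in the labels of at most $t+1$ cells.

Let $X$ be any set of polynomials over $\mathbb{F}_q$ of degree at most $t$. Define $G_0$ by adding $X$ to $H$ as an independent set, with
$$N_{G_0}(f)=V_0\cup V_1\cup\big\{(i,f(i))\,\big|\,1\leq i\leq a+t\big\}\qquad\text{for each }f\in X.$$
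By \eqref{gap}, every $f\in X$ has degree $|Q|+|K|+a+t=d-1$.

\subsection{Proof of Theorem \ref{main}}

Two properties of $G_0$ remain to be checked.

\begin{lemma}\label{free}
The graph $G_0$ contains no copy of $F$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is an embedding of $F$ in $G_0$. The vertices of $Q\cup\{v\}$ have degree at least $d$ in $F$, so they are mapped into $H$. Call $z\in Q$ {\it misplaced} if $\varphi(z)\neq z^0$. In that case, $z\notin\Lambda(\varphi(z))$.

We claim that fewer than $k^{0.1}$ vertices are misplaced. Otherwise, some set $M$ of at least $k^{0.1}/5$ misplaced vertices is mapped into a single zone. For $z\in M$, put
$$T_z=\{z\}\cup\Lambda(\varphi(z)),$$
a set of size at most $r+1$. Cells are independent sets, so by (T4) each cell contains the images of fewer than $2s$ vertices. Thus each vertex of $F$ belongs to $T_z$ for at most $1+2s(t+1)\leq2sr$ choices of $z\in M$. It follows that each $T_z$ meets $T_{z'}$ for at most $2sr(r+1)$ choices of $z'\in M$, including $z'=z$. Since $|M|\geq4s^2r(r+1)$, we can greedily select $2s$ vertices $z\in M$ whose sets $T_z$ are pairwise disjoint.

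By the second part of (T3), there are two of them, say $z$ and $z'$, such that $zz'$ is an edge of $F$ and is the only edge joining $T_z$ to $T_{z'}$. As $z\notin\Lambda(\varphi(z))$, no edge of $F$ joins $\Lambda(\varphi(z))$ to $\Lambda(\varphi(z'))$. Moreover, $\varphi(z)$ and $\varphi(z')$ lie in the same zone. Neither (E1) nor (E2) holds, so these two vertices are nonadjacent. This contradiction proves the claim.

The set $T=\Lambda(\varphi(v))$ has at most $r$ elements and does not contain $v$. By Lemma \ref{anchors} and the claim, some $z\in Q$ has no neighbor in $T$ and satisfies $\varphi(z)=z^0$. Rule (E2) does not apply to $V_0$, so $z^0$ is not adjacent to $\varphi(v)$. This is impossible, since $z\in B\subseteq N_F(v)$.
\end{proof}

\begin{lemma}\label{saturating}
If $f\in X$ and $h\neq f$ is a vertex of $G_0$ not adjacent to $f$, then $G_0+fh$ contains a copy of $F$.
\end{lemma}

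\begin{proof}
We construct an embedding $\varphi$. Put $\varphi(v)=f$, $\varphi(u)=h$, and
$$\varphi(z)=z^0\ \ (z\in Q),\qquad\varphi(z)=z^1\ \ (z\in K),\qquad\varphi(\beta_i)=(i,f(i))\ \ (1\leq i\leq a+t).$$
This maps $B\cup C$ bijectively onto $N_{G_0}(f)$ and $uv$ onto $fh$, so all edges at $v$ are preserved. It remains to define $\varphi$ on $A\cup R$. We shall do this so that $z\in\Lambda(\varphi(z))$ for all $z\notin\{u,v\}$. By (E1), an edge of $F-\{u,v\}$ is then preserved whenever its endpoints are mapped to different cells.

First, assume that $h\in V(H)$. Then $h\in V_2\cup V_3\cup V_4$. Choose $j\in\{2,3\}$ with $h\notin V_j$ and put $\varphi(z)=z^j$ for all $z\in A\cup R$. The map $\varphi$ is injective, and distinct vertices of $F-\{u,v\}$ are mapped to different cells. Also, $\varphi(A\cup C)\subseteq V_j\cup V_1$, and $h$ is adjacent to all vertices of these two zones by (E2). Hence $\varphi$ is an embedding.

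Next, assume that $h\in X$. The distinct polynomials $f$ and $h$ agree on at most $t$ points. So they differ on at least $a$ of the points $1,\ldots,a+t$. Let $i_1<\cdots<i_a$ be the first $a$ such points. Then $j\leq i_j\leq j+t$, which means that $\alpha_j\in A_{i_j}$. Put
$$\varphi(\alpha_j)=(i_j,h(i_j))\ \ (1\leq j\leq a),\qquad\varphi(z)=z^2\ \ (z\in R).$$
The map $\varphi$ is injective by the choice of the points $i_j$, and $\varphi(A\cup C)\subseteq N_{G_0}(h)$. The only pairs mapped to a common cell are the pairs $\{\alpha_j,\beta_{i_j}\}$, and these are nonadjacent in $F$ by Lemma \ref{windows}. Hence $\varphi$ is again an embedding.
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{repmain}
For each fixed $p\in(0,1)$, there is a constant $c$ such that, with high probability, $F=\mathbb{G}(k,p)$ satisfies
$$\big(d(F)-1\big)n+n^{1/k}\leq\ssat(n,F)\leq\sat(n,F)\leq\big(d(F)-1\big)n+n^{c/\sqrt{\log k}}$$
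for all sufficiently large $n$.
\end{repmain}

\begin{proof}
By Lemma \ref{typical}, we may assume that $F$ is typical. Let $n$ be sufficiently large in terms of $k$.

For the lower bound, let $G$ be $F$-semisaturated with $n$ vertices and $(d-1)n+m$ edges. Take the independent set given by Theorem \ref{structure}, and let $\nu\leq2m+c'$ be the number of vertices outside it. Its members have distinct neighborhoods of size $d-1$ among these $\nu$ vertices. Therefore
$$n\leq\nu+\binom{\nu}{d-1}\leq2\nu^{d-1}.$$
Since $d-1<k$, we obtain $m\geq\frac12\big((n/2)^{1/(d-1)}-c'\big)\geq n^{1/k}$.

For the upper bound, use Bertrand's postulate to choose a prime $q$ with $n^{1/(t+1)}\leq q\leq4n^{1/(t+1)}$. Then $q>k$, and the core has $|V(H)|\leq2k+kq\leq2kq<n$ vertices. There are $q^{t+1}\geq n$ polynomials of degree at most $t$ over $\mathbb{F}_q$, so we may choose $X$ with $|X|=n-|V(H)|$. By Lemma \ref{free}, the resulting graph $G_0$ is contained in a maximal $F$-free graph $G$ on the same $n$ vertices, and $G$ is $F$-saturated. By Lemma \ref{saturating}, every edge of $G$ which is not in $G_0$ has both endpoints in $V(H)$. Consequently,
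$$\sat(n,F)\leq(d-1)|X|+\binom{|V(H)|}2\leq(d-1)n+32k^2n^{2/(r-1)}.$$
By the definition of $r$, we have $2/(r-1)\leq22\sqrt{\log(1/\eta)/\log k}$ for large $k$. The theorem follows with $c=23\sqrt{\log(1/\eta)}$.
\end{proof}

Corollary \ref{cor} is the case $p=1/2$. Indeed, for large $k$ the exponent $c/\sqrt{\log k}$ is less than $1$, so the difference $\sat(n,F)-(d(F)-1)n$ is $o(n)$ and tends to infinity.

\section{Concluding remarks}

We have found the leading term of $\sat(n,F)$ for almost all graphs $F$, shown that it equals the leading term of $\ssat(n,F)$, and proved that the remainder lies between two positive powers of $n$. We have not determined the order of the remainder, and the exponents $1/k$ and $c/\sqrt{\log k}$ are far apart. It would be interesting to know whether the remainder is $n^{\gamma+o(1)}$ for some $\gamma=\gamma(F)$, and whether saturation and semisaturation have different exponents.

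Both bounds use the fact that the smallest degrees of a random graph are widely spaced. In the construction, the gap $\deg_F(v)-\deg_F(u)$ is what allows the neighborhoods to form a large code on a small core. Our arguments therefore do not apply to random regular graphs, whose saturation numbers are a natural next case.

\end{document}
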